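\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cG}{{\cal G}}
\newcommand{\Mv}{{\bf M}_{\rm v}}
\newcommand{\Mh}{{\bf M}_{\rm h}}
\newcommand{\nv}{n_{\rm v}}
\newcommand{\nh}{n_{\rm h}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\slr}{\mathfrak{sl}(2,\mathbb R)}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\sy}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Spontaneous $\cN=2\to\cN=1$ Supersymmetry Breaking\\[2mm] without Commuting Isometries}
\vskip 1cm
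{\bf ABSTRACT}
\end{center}

\noindent
We study $\cN=1$ vacua of four-dimensional $\cN=2$ supergravity with an arbitrary gauge algebra. Besides the known vacua, which come from two commuting isometries, we find a second branch on which the two generators do not commute. A sum rule and an inequality for the Killing prepotentials hold in every gauging, and they show that a charged hypermultiplet is always needed. When the two generators close on a three-dimensional algebra we give necessary and sufficient conditions for a Minkowski vacuum and, for unimodular algebras, for an AdS vacuum. In Minkowski space the algebra is the Heisenberg algebra or $\slr$, and both occur. This completes the solution for gaugings inside the Heisenberg algebra of a special quaternionic-K\"ahler manifold. It also gives Minkowski vacua at every point of the universal hypermultiplet, with or without its one-loop correction. Finally, we construct an $\cN=1$ AdS vacuum on a quaternionic-K\"ahler manifold which has no two commuting Killing vectors.

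\section{Introduction}

For a long time it was believed that an $\cN=2$ theory in Minkowski space keeps either all of its supersymmetry or none \cite{CGP}. Counterexamples were found in rigid supersymmetry \cite{APT} and in supergravity \cite{FGP,FGPT}. The systematic treatment is due to Louis, Smyth and Triendl \cite{LST}, who used the embedding tensor to construct $\cN=1$ Minkowski and anti-de Sitter (AdS) vacua for any special K\"ahler manifold $\Mv$. They concluded that the quaternionic-K\"ahler manifold $\Mh$ of the hypermultiplets must have two commuting isometries. For manifolds in the image of the c-map they built this pair from a vector $D^A$ which is null with respect to the matrix $\Im\cG_{AB}$. No such vector exists for the universal hypermultiplet.

The analysis of \cite{LST} is carried out on the Coulomb branch, where the gauge group is Abelian. Two commuting isometries are also the starting point of the later work on the effective action \cite{LST2,HL} and its geometry \cite{CLST}. The same holds for the study of a single hypermultiplet in \cite{ADPS}, which found Minkowski vacua only on $SO(4,1)/SO(4)$. Non-Abelian factors appear in \cite{FGPT,IM}, but there an Abelian pair still does the breaking.

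In this paper we allow any gauge algebra. The central object is the complex generator $Z$ obtained by contracting the embedding tensor with the symplectic section at the vacuum. The known vacua have $[\bar Z,Z]=0$. We shall see that this is not required by supersymmetry, and we obtain the following results.
\begin{enumerate}
\item Every $\cN=1$ vacuum obeys the sum rule \eqref{sum}, and if $[\bar Z,Z]\neq0$ also the inequality \eqref{ineq}. Both refer to $\Mh$ alone. They imply that the hyperini always take part in the breaking.
\item If $Z$ and $\bar Z$ generate a three-dimensional algebra of isometries of $\Mh$, we determine exactly when a vacuum exists for some choice of vector multiplets. The answer \eqref{criterion} holds for any $\Mh$. It is complete in Minkowski space and covers all unimodular algebras in AdS.
\item On c-map spaces the null condition of \cite{LST} is replaced by $\bar D^A\Im\cG_{AB}D^B\le0$. The Minkowski solutions found there are the boundary of an open family.
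\item There are Minkowski vacua with gauge algebra $\slr$, which contains no commuting pair, and there are AdS vacua for which $\Mh$ itself has no commuting pair of Killing vectors. The new branch also occurs for the compact group $U(2)$.
\end{enumerate}
We work with local geometries in classical supergravity and make no claim about an embedding in string theory.

Some ingredients have appeared in other contexts. Consistency conditions for non-Abelian gaugings of the c-map Heisenberg algebra were discussed in \cite{DFTV}. The $SO(2,1)$ gauging of the vector multiplets was used for de Sitter vacua in \cite{FTVP}, and partial breaking with non-compact gauge groups is known in $\cN=4$ supergravity \cite{Wag}.

Section~\ref{s:N2} collects the formulae for a general gauging. In Section~\ref{s:partial} we derive the necessary conditions and then solve them for three-dimensional algebras. Section~\ref{s:hyper} applies the result to specific quaternionic-K\"ahler manifolds, and Section~\ref{s:concl} contains our conclusions. Two technical steps are carried out in the appendices.

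\section{Gauged $\cN=2$ Supergravity with Non-Abelian Charges}\label{s:N2}

We consider $\nv$ vector multiplets and $\nh$ hypermultiplets with a general electric and magnetic gauging \cite{dWST,dWvZ}. The identities below can be found in \cite{ABC,ACDRT}. We write them without symplectic indices.

Let $H=\mathbb R^{2\nv+2}$ carry the symplectic form $\sy uv=u^Iv_I-u_Iv^I$. On $H_{\mathbb C}$ we define the Hermitian form $(u,v)=\iu\sy{\bar v}{u}$. Locally, a special K\"ahler manifold is the projectivisation of a Lagrangian cone ${\cal L}\subset H_{\mathbb C}$ such that $(\,,\,)$ is positive on the points of $\cal L$ and has signature $(1,\nv)$ on its tangent spaces \cite{SK}. The section $V=\e^{K^{\rm v}/2}(X^I,F_I)$ and its covariant derivatives $U_i=\nabla_iV$ span the tangent space of $\cal L$ and obey
\begin{equation}
(V,V)=1\ ,\qquad (V,U_i)=0\ ,\qquad (U_i,U_j)=-g_{i\bar\jmath}\ .
\end{equation}
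In particular, $(\,,\,)$ is negative definite on $\cE={\rm span}\{U_i\}$.

On $\Mh$ we have the metric $h$, complex structures with $J^1J^2=J^3$, and two-forms $K^x(k,l)=h(k,J^xl)$. The $Sp(1)$ connection is normalised by
\begin{equation}\label{curv}
\diff\omega^x+\tfrac12\epsilon^{xyz}\omega^y\wedge\omega^z=-2K^x\ ,
\end{equation}
where $(\varphi\wedge\psi)(k,l)=\varphi(k)\psi(l)-\varphi(l)\psi(k)$. We extend all tensors complex linearly and write $|k|^2=h(k,\bar k)$.

An element $\xi$ of the gauge algebra $\fg$ acts on $H$ by a symplectic generator $\rho_\xi$. On $\Mh$ it acts by a Killing vector $k_\xi$, with $[k_\xi,k_\eta]=-k_{[\xi,\eta]}$. The embedding tensor is a surjective linear map $\Theta:H\to\fg$, and for $u\in H$ we write $\rho_u$ for $\rho_{\Theta u}$ and so on. A linear form $\varphi$ on $\fg$ defines a vector $\varphi^\sharp\in H$ by $\sy{\varphi^\sharp}{u}=\varphi(\Theta u)$. The closure, linear and locality constraints are
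\begin{equation}\label{constr}
\Theta(\rho_\xi u)=[\xi,\Theta u]\ ,\qquad \sy{\rho_uu}{u}=0\ ,\qquad \sy{\varphi^\sharp}{\psi^\sharp}=0\ .
\end{equation}
Since $\sy{\rho_\xi u}{v}$ is symmetric in $u$ and $v$, the linear constraint is equivalent to
\begin{equation}\label{lin}
\sy{\rho_uv}{v'}+\sy{\rho_vv'}{u}+\sy{\rho_{v'}u}{v}=0\ .
\end{equation}
The cone $\cal L$ must be invariant under $\fg$. This determines the Killing vectors $k^i_\xi$ on $\Mv$ and their moment maps $\cP_\xi$,
\begin{equation}\label{rhoV}
\rho_\xi V=k^i_\xi U_i-\iu\cP_\xi V\ ,\qquad \cP_\xi=\sy{\rho_\xi V}{\bar V}\ .
\end{equation}

The Killing prepotentials $P^x_\xi$ on $\Mh$ are determined by $k_\xi$. If $k_\xi$ preserves $\omega^x$, then $P^x_\xi=-\omega^x(k_\xi)$. With $P^\pm=P^1\pm\iu P^2$ and $K^\pm=K^1\pm\iu K^2$, their equivariance condition reads
\begin{equation}\label{equiv}
\begin{aligned}
P^3_{[\xi,\eta]}&=-2K^3(k_\xi,k_\eta)+\tfrac\iu2\,(P^-_\xi P^+_\eta-P^+_\xi P^-_\eta)\ ,\\
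P^\pm_{[\xi,\eta]}&=-2K^\pm(k_\xi,k_\eta)\pm\iu\,(P^\pm_\xi P^3_\eta-P^3_\xi P^\pm_\eta)\ .
\end{aligned}
\end{equation}
For $\nh=0$ the $P^x_\xi$ are Fayet-Iliopoulos constants and \eqref{equiv} holds with $K^x=0$.

Let us now define
\begin{equation}
Z=\Theta V\ ,\qquad Y=[\bar Z,Z]=-\bar Y\ ,\qquad \kappa=k_Z(q)\ ,\qquad \pi^{x\,i}=g^{i\bar\jmath}P^x_{\bar U_j}\ ,
\end{equation}
where $q$ is the point of $\Mh$ under consideration. Up to phases, normalisation and complex conjugation, the scalar parts of the fermion variations for the parameters $\epsilon_1=(1,0)$ and $\epsilon_2=(0,1)$ are
\begin{equation}\label{shifts}
\begin{array}{c|ccc}
 &\delta\Psi&\delta\lambda^i&\delta\zeta\\ \hline
\epsilon_1&(P^-_Z,\,P^3_Z)&(\pi^{+i},\ k^i_{\bar Z}-\iu\pi^{3i})&(J^3-\iu)\kappa\\
\epsilon_2&(P^3_Z,\,P^+_Z)&(k^i_{\bar Z}+\iu\pi^{3i},\ \pi^{-i})&(J^3+\iu)\kappa
\end{array}
\end{equation}
The Ward identity states that either row gives the potential as
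\begin{equation}\label{pot}
{\cal V}=-3|\delta\Psi|^2+|\delta\lambda|^2+2|\delta\zeta|^2\ .
\end{equation}
The relative signs in \eqref{shifts} matter for us, and they can be checked against this identity. Using locality, the second row minus the first gives
\[
-4\iu P^3_Y-2\big(|P^+_Z|^2-|P^-_Z|^2\big)-8\iu K^3(\bar\kappa,\kappa)\ ,
\]
which vanishes by \eqref{equiv}.

\section{Partial Supersymmetry Breaking}\label{s:partial}

We choose the $SU(2)$ frame in which $\epsilon_1$ is unbroken. Then $P^3_Z$ and the spin-$\frac12$ entries in the first row of \eqref{shifts} vanish. Such a point is a stable vacuum \cite{CGP}. We abbreviate
\begin{equation}
\mu=P^-_Z\ ,\qquad m=P^+_Z\ ,\qquad \Sigma=|m|^2-|\mu|^2\ ,\qquad \Delta=-\iu P^3_Y\ .
\end{equation}
The gravitino masses are $|\mu|$ and $|m|$, and the cosmological constant is $-3|\mu|^2$.

It is useful to rewrite the gaugino condition. Since $\sy{\rho_\xi V}{V}=0$, the constraint \eqref{lin} applied to $(V,V,u)$ and to $(V,\bar V,u)$ gives
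\begin{equation}\label{ydef}
\rho_ZV=0\ ,\qquad \cP_u=-\sy{y+\bar y}{u}\ ,\qquad\text{where}\quad y=\rho_{\bar Z}V\ .
\end{equation}
Hence $\cP_Z=0$, $y=k^i_{\bar Z}U_i$ and $k^i_{\bar Z}=-\iu g^{i\bar\jmath}\cP_{\bar U_j}$. The gravitino and gaugino conditions then say that $P^3+\cP$ vanishes on $V$, $\bar V$, $U_i$ and $\bar U_i$, and so on all of $\fg$. Therefore $\epsilon_1$ is unbroken if and only if
\begin{equation}\label{N1}
P^-_{U_i}=0\ ,\qquad P^3_\xi+\cP_\xi=0\quad\text{for all }\xi\in\fg\ ,\qquad J^3\kappa=\iu\kappa\ .
\end{equation}

\subsection{A General No-go Theorem}\label{s:nogo}

We first compute the scalar products of four vectors in $H_{\mathbb C}$. For later use, we stress that the computation up to \eqref{gram} only needs \eqref{constr}, \eqref{equiv} and
\begin{equation}\label{star}
(V,V)=1\ ,\qquad \sy{\rho_\xi V}{V}=0\ ,\qquad P^3_\xi=-\sy{\rho_\xi V}{\bar V}\ ,\qquad J^3\kappa=\iu\kappa\ .
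\end{equation}
It does not assume that $V$ lies on a special K\"ahler cone.

The last relation in \eqref{star} implies $K^3(\bar\kappa,\kappa)=\iu|\kappa|^2$ and $K^-(\cdot,\kappa)=0$. Inserting this and $P^3_Z=0$ into \eqref{equiv}, we find the sum rule
\begin{equation}\label{sum}
\Sigma=2\Delta+4|\kappa|^2\ ,
\end{equation}
together with
\begin{equation}\label{Pminus}
P^-_{[\xi,Z]}=\iu\mu P^3_\xi\ ,\qquad\text{and in particular}\qquad P^\pm_Y=0\ .
\end{equation}
Let $p^x=(P^x)^\sharp$. By \eqref{ydef} we have $p^3=y+\bar y$, and by closure $\Theta y=Y$. The four vectors are $V$, $y$ and
\begin{equation}\label{lw}
\ell=\rho_YV+\Delta V\ ,\qquad w=p^-+\iu\bar mV-\iu\mu\bar V\ .
\end{equation}

Their span $\cT$ is isotropic. Indeed, $2\sy{\rho_\xi V}{\rho_\eta V}=\sy{\rho_{[\xi,\eta]}V}{V}=0$ and $\sy wV=0$, while \eqref{Pminus} gives $\sy{w}{\rho_\xi V}=\iu\mu(P^3_\xi+\cP_\xi)=0$. Furthermore, $(\rho_\xi V,V)=\iu P^3_\xi$ and $\sy{w}{\bar V}=0$, so that $y$, $\ell$ and $w$ are orthogonal to $V$ in the Hermitian form.

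For any $u$ in the span of $y,\ell,w$ it follows that $(u,y)=\iu\sy{p^3}{u}=\iu P^3_u$ and $(u,w)=\iu\sy{p^+}{u}=\iu P^+_u$. Since $\Theta\ell=[Y,Z]+\Delta Z$, this gives all products except $(w,w)$ and $(\ell,\ell)$. The first of these follows from the locality condition $(p^-,p^-)=0$.

For the second we set $b=\rho_Zy=-\rho_YV=\Delta V-\ell$. The linear constraint $\sy{\rho_Yy}{y}=0$, with $\rho_Y=[\rho_{\bar Z},\rho_Z]$, is the statement $\sy{\rho_{\bar Z}y}{b}=0$. Thus
\begin{equation}
P^3_{[\bar Z,[Z,Y]]}=\sy{y+\bar y}{\rho_{\bar Z}b}=-\sy{\rho_{\bar Z}y+\bar b}{b}=\iu\,(b,b)=\iu\Delta^2+\iu\,(\ell,\ell)\ .
\end{equation}
Altogether we have
\begin{equation}\label{gram}
\begin{aligned}
(y,y)&=-\Delta\ ,&(w,w)&=-\Sigma\ ,&(\ell,\ell)&=-\Delta^2-\iu P^3_{[\bar Z,[Z,Y]]}\ ,\\
(y,w)&=0\ ,&(\ell,y)&=\iu P^3_{[Y,Z]}\ ,\quad&(\ell,w)&=\iu\big(P^+_{[Y,Z]}+\Delta m\big)\ .
\end{aligned}
\end{equation}

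We now return to an actual vacuum. By \eqref{rhoV}, $y$ and $\ell=k^i_YU_i$ lie in $\cE$. The first condition in \eqref{N1} is equivalent to $w\in\cE$. As $(\,,\,)$ is negative definite on $\cE$, we get $\Delta\ge0$. If $\Sigma=0$, then $y$, $w$ and $\kappa$ vanish and $\epsilon_2$ is unbroken as well. If $\Sigma>0$, then $P^+_{U_i}=\sy{\bar w}{U_i}$ is non-zero and $\epsilon_2$ is broken. The $\cN=1$ vacua are therefore the solutions of \eqref{N1} with $\Sigma>0$, and they fall into two branches.

If $\Delta=0$, then $y=0$ and hence $Y=0$. The real and imaginary parts of $Z$ are two commuting generators, as in \cite{LST}. If $\Delta>0$, then $P^3_Y\ne0$, so they do not commute even as isometries of $\Mh$. On this branch $y$ and $w$ are non-zero and orthogonal, and Bessel's inequality for $\ell$ gives
\begin{equation}\label{ineq}
\Delta^2+\iu P^3_{[\bar Z,[Z,Y]]}\ \ge\ \frac{\big|P^+_{[Y,Z]}+\Delta m\big|^2}{\Sigma}+\frac{\big|P^3_{[Y,Z]}\big|^2}{\Delta}\ .
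\end{equation}
All reference to the vector multiplets has dropped out of \eqref{sum} and \eqref{ineq}.

There is one more restriction: the left-hand side of \eqref{ineq} can vanish only if $\mu=0$. To see this, note that $\ell=0$ means $\rho_YV=-\Delta V$ and $\rho_Y\bar V=\Delta\bar V$. The real generator $\iu Y$ then fixes our point of $\Mv$, so $\rho_Y$ preserves $\cE$. Closure shows that $\rho_Y$ maps vectors of the form $\varphi^\sharp$ to vectors of the same form, and these are null by locality. Hence
\[
(\rho_Y+\Delta)\,p^-=(\rho_Y+\Delta)\,w+2\iu\mu\Delta\bar V
\]
is null. As $(\,,\,)$ is negative definite on $\cE\oplus\mathbb C\bar V$, we conclude that $\mu=0$.

As a first application, suppose that $\kappa=0$. The sum rule gives $\Delta=\Sigma/2>0$. The $K^x$ terms drop out of \eqref{equiv} whenever one argument is $Z$ or $\bar Z$, and so
\[
P^+_{[Y,Z]}=\Delta m\ ,\quad P^-_{[Y,Z]}=-\Delta\mu\ ,\quad P^3_{[Y,Z]}=0\ ,\quad \iu P^3_{[\bar Z,[Z,Y]]}=\tfrac12\Delta\big(|m|^2+|\mu|^2\big)\ .
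\]
Then \eqref{ineq} reads $\Delta|m|^2\ge2\Delta|m|^2$, which is false. We have shown the following.

\medskip\noindent
\emph{For any gauge algebra, an $\cN=1$ Minkowski or AdS vacuum has $\kappa\neq0$. In particular, there is no partial supersymmetry breaking without hypermultiplets.}
\medskip

The usual argument for this statement is that vector multiplet scalars are R-symmetry singlets and cannot split the gravitino masses. That argument does not cover $SU(2)$ Fayet-Iliopoulos terms, for which $\Sigma$ is in general non-zero. What excludes them is the positivity of the metric on $\Mv$.

\subsection{Non-commuting Generators}\label{s:three}

Fix a point $q\in\Mh$, an $SU(2)$ frame and a complex Killing vector $k_Z$. We say that these data are \emph{realised} if some gauged supergravity has an $\cN=1$ vacuum at $q$, with $\epsilon_1$ unbroken, in which $k_{\Theta V}$ is a non-zero multiple of $k_Z$. The gauge algebra and $\Mv$ are left arbitrary. Let $\fh$ be the algebra of isometries of $\Mh$ generated by the real and imaginary parts of $k_Z$. Since \eqref{sum} and \eqref{ineq} only involve $\Mh$, we may evaluate them in $\fh$.

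On the new branch $P^3$ vanishes on $Z$ and $\bar Z$ but not on $Y$, so $\dim\fh\ge3$. We now assume that $\dim\fh=3$, and that $P^3_Z=0$, $J^3\kappa=\iu\kappa$ and $\Delta>0$. The algebra is then fixed by
\begin{equation}\label{abc}
[Y,Z]=\alpha Z+\beta\bar Z+\gamma Y\ ,\qquad [\bar Z,Y]=\overline{[Y,Z]}\ .
\end{equation}
The Jacobi identity says that $\alpha$ is real and $\bar\gamma\alpha+\gamma\bar\beta=0$. As ${\rm tr}\,{\rm ad}_Z=-\gamma$, the algebra is unimodular exactly when $\gamma=0$. We introduce
\begin{equation}
\tau=1+\alpha/\Delta\ ,
\end{equation}
which does not change when $Z$ is rescaled. Equation \eqref{Pminus} with $\xi=Y$ gives $\beta=-\tau\Delta\mu/\bar m$, and therefore
\[
P^+_{[Y,Z]}+\Delta m=\frac{\tau\Delta\Sigma}{\bar m}\ ,\qquad P^3_{[Y,Z]}=\iu\gamma\Delta\ ,\qquad \iu P^3_{[\bar Z,[Z,Y]]}=\Delta\big(\alpha-|\gamma|^2\big)\ .
\]
The inequality \eqref{ineq} becomes
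\begin{equation}\label{tauineq}
\tau\Big(1-\tau\,\frac{\Sigma}{|m|^2}\Big)\Delta\ \ge\ 2|\gamma|^2\ .
\end{equation}
For $\gamma=0$ the left-hand side of \eqref{ineq} is $\tau\Delta^2$, so $\tau=0$ requires $\mu=0$.

To show that these conditions are sufficient we need gaugings of $\fh$, and for unimodular $\fh$ there is a uniform way to write them. In a basis $T_a$ the bracket is $[\xi,\eta]=N(\xi\times\eta)$ with a symmetric matrix $N$. Suppose that $H$ contains vectors $e^a,f^a$ with
\begin{equation}\label{ef}
\sy{e^a}{e^b}=\sy{f^a}{f^b}=0\ ,\qquad \sy{e^a}{f^b}=N^{ab}\ .
\end{equation}
With $x^a(u)=\sy{e^a}{u}$ and $\nu^a(u)=\sy{f^a}{u}$ we define
\begin{equation}\label{gauging}
\Theta u=x^a(u)\,T_a\ ,\qquad \sy{\rho_\xi u}{v}=\xi\cdot\big(x(u)\times\nu(v)+x(v)\times\nu(u)\big)\ .
\end{equation}
Explicitly, $\rho_\xi u=(\xi\times x)_af^a-(\xi\times\nu)_ae^a$. From \eqref{ef} we get $x(\rho_\xi u)=[\xi,x(u)]$, which is the closure constraint, and $\nu(\rho_\xi u)=[\xi,\nu(u)]$. The triple product is invariant for unimodular $\fh$, and so $[\rho_\xi,\rho_\eta]=\rho_{[\xi,\eta]}$. The linear and locality constraints are immediate. If $\nu(V)=\lambda\,x(V)$ for a complex number $\lambda$, then
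\begin{equation}\label{Plambda}
\sy{\rho_\xi V}{V}=0\ ,\qquad \cP_\xi=(\bar\lambda-\lambda)\ \xi\cdot(Z\times\bar Z)\ .
\end{equation}

\subsubsection{Minkowski Vacua}\label{s:Mink}

For $\mu=0$ we have $\beta=0$, and the Jacobi identity gives $\alpha\gamma=0$. If $\gamma\neq0$, then $\tau=1$ and \eqref{tauineq} fails. Hence $\gamma=0$ and $0\le\tau\le1$, so that $\alpha\le0$. After a rescaling we can write
\begin{equation}\label{nalg}
Z=T_1-\iu T_2\ ,\qquad N={\rm diag}(n,n,1)\ ,\qquad n\in\{0,-1\}\ .
\end{equation}
The algebra is the Heisenberg algebra for $n=0$ and $\slr$ for $n=-1$. Setting $p=-P^3_{T_3}$, we have $\Delta=2p$ and $\tau=1+n/p$. The remaining condition is $p>0$ for $n=0$, and $p\ge1$ for $n=-1$. We now give a model for each case, with $\Theta V=\e^{K^{\rm v}/2}X^aT_a$.

For the Heisenberg algebra we take $\nv=2$, with $x=X$ and $\nu=(-X^2,X^1,F_3)$ in \eqref{gauging}, and the section
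\begin{equation}\label{modelH}
(X^a;F_a)=\big(1,-\iu,\zeta\,;\,-\tfrac\iu2S,-\tfrac12S,\iu\zeta\big)\ ,\qquad \e^{-K^{\rm v}}=S+\bar S-2|\zeta|^2\ .
\end{equation}
This is $SU(1,2)/U(2)$ in a frame without prepotential. It has $\nu=\iu x$, and the gauge group acts by $\delta\zeta=-\iu\xi^1-\xi^2$ and $\delta S=2\zeta\,\overline{\delta\zeta}-4\iu\xi^3$. At $q$ the function $X^aP^-_{T_a}$ vanishes for all $S$ and $\zeta$, because $P^-_Z=P^-_Y=0$. Thus $P^-_{U_i}=0$. At $\zeta=0$, equation \eqref{Plambda} gives $\cP_{T_a}=(0,0,4\e^{K^{\rm v}})$. All of \eqref{N1} is therefore solved by
\begin{equation}
\zeta=0\ ,\qquad S+\bar S=4/p\ .
\end{equation}

For $\slr$ we take $\nv=3$, with $x=X$, $\nu=NF$ and one neutral pair $(X^0,F_0)$. The section is
\begin{equation}\label{modelS}
\begin{gathered}
X^a=\big(1+t^2,\,-\iu(1-t^2),\,2t\big)\ ,\qquad F=\tfrac\iu2S\,NX\ ,\qquad (X^0,F_0)=(\zeta,\iu\zeta)\ ,\\
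\e^{-K^{\rm v}}=(S+\bar S)(1-|t|^2)^2-2|\zeta|^2\ .
\end{gathered}
\end{equation}
Its cone is the product of the cone over $[SU(1,1)/U(1)]^2$ with a negative line, so it has the required signature. Now $X^aP^-_{T_a}=t^2P^-_{\bar Z}$ at $q$, and $P^-_{U_i}=0$ holds at $t=0$. There $\cP_{T_1}=\cP_{T_2}=0$, and the last condition is
\begin{equation}
\cP_{T_3}=\frac{S+\bar S}{S+\bar S-2|\zeta|^2}=p\ .
\end{equation}
It has solutions exactly for $p\ge1$. For $p=1$ the multiplet containing $\zeta$ can be omitted.

\subsubsection{AdS Vacua}\label{s:AdS}

Let us now take $\gamma=0$ and $0<\tau\le|m|^2/\Sigma$, with $\mu$ arbitrary. The form $P^3$ annihilates $Z$ and $\bar Z$, and so it is a real multiple of $\iu Z\times\bar Z$. We can therefore choose an imaginary $\lambda$ such that the expression for $\cP$ in \eqref{Plambda} equals $-P^3$.

Consider the real vector space with basis $e^a$, $f^a$, $\Re V$, $\Im V$. We equip it with the antisymmetric form given by \eqref{ef} and
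\begin{equation}\label{formal}
\sy{e^a}{V}=Z^a\ ,\qquad \sy{f^a}{V}=\lambda Z^a\ ,\qquad \sy{V}{\bar V}=\iu\ .
\end{equation}
Let $H$ be its quotient by the kernel of this form, with the gauging \eqref{gauging}. Then \eqref{constr} and \eqref{star} hold. Consequently $\cT={\rm span}\{V,y,\ell,w\}$ is isotropic, and its Hermitian products are given by \eqref{gram}.

Next we note that $\cT+\bar\cT=H_{\mathbb C}$. This sum contains $V$, $\bar V$, $p^\pm$ and $p^3=y+\bar y$. As $\Delta\Sigma\neq0$, the forms $P^\pm,P^3$ are a basis of $\fh^*_{\mathbb C}$, so it contains all $e^a$. It also contains $\rho_\xi V=(\xi\times Z)_a(f^a-\lambda e^a)$ and their conjugates, and hence all $f^a$. It follows that $\cT$ is Lagrangian.

By \eqref{ineq}, the Hermitian form is negative semi-definite on the span of $y,\ell,w$. A null vector in this span would be symplectically orthogonal to both $\cT$ and $\bar\cT$, and so it is zero. Thus $\cT$ has signature $(1,\nv)$, where $\nv=3$ if the inequality is strict and $\nv=2$ if it is saturated.

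Since $(\ell,y)=0$ and $(\ell,\ell)=-\tau\Delta^2\neq0$, the vectors $V,y,\ell$ are linearly independent. In Appendix~\ref{a:cone} we use this to construct an invariant Lagrangian cone through $V$ with tangent space $\cT$. For the resulting special K\"ahler manifold $w\in\cE$, and \eqref{N1} is solved. Together with Section~\ref{s:Mink}, which includes the case $\tau=\mu=0$, this proves our main result.

\medskip\noindent
\emph{Let $\Mh$ be any quaternionic-K\"ahler manifold and let $\fh$ be three-dimensional. If $\fh$ is not unimodular, the data are never realised in Minkowski space. If $\fh$ is unimodular, they are realised if and only if}
\begin{equation}\label{criterion}
P^3_Z=0\ ,\quad J^3\kappa=\iu\kappa\ ,\quad \Delta>0\ ,\quad\text{\emph{and}}\quad
\Big(\,0<\tau\le\frac{|m|^2}{\Sigma}\quad\text{\emph{or}}\quad\tau=\mu=0\,\Big)\ .
\end{equation}
\emph{In that case the gauge algebra can be taken to be $\fh$, with at most three vector multiplets.}
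\medskip

We can also list the algebras. Choosing the phase of $Z=T_1-\iu T_2$ suitably, we have $N={\rm diag}(n_1,n_2,1)$ with $2n_{1,2}=\alpha\pm|\beta|$. With $r=|\mu/m|<1$, the bound $\tau\le1/(1-r^2)$ gives
\[
2n_2=\Delta\big(\tau(1-r)-1\big)\le-\frac{r\Delta}{1+r}\ .
\]
So $n_2<0$ in AdS, and $\fh$ is $\slr$ or the two-dimensional Poincar\'e algebra $\mathfrak e(1,1)$. The algebras $\mathfrak{su}(2)$ and $\mathfrak e(2)$ never occur, and the Heisenberg algebra occurs only in Minkowski space.

\section{The Hypermultiplet Sector}\label{s:hyper}

It remains to show that \eqref{criterion} has solutions. We start with the class of manifolds studied in \cite{LST} and then turn to a single hypermultiplet.

\subsection{Special Quaternionic Spaces}

A c-map space \cite{FS} is fibred over a special K\"ahler base with homogeneous coordinates $z^A$ and prepotential $\cG$. The matrix $\Im\cG_{AB}$ has signature $(\nh-1,1)$, and $\bar z^A\Im\cG_{AB}z^B<0$. The fibre coordinates are $\phi,\tilde\phi,\xi^A,\tilde\xi_A$, and the Heisenberg algebra is spanned by
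\begin{equation}\label{heis}
k_A=\partial_{\xi^A}+\tilde\xi_A\partial_{\tilde\phi}\ ,\qquad \tilde k^A=\partial_{\tilde\xi_A}-\xi^A\partial_{\tilde\phi}\ ,\qquad k_{\tilde\phi}=-2\partial_{\tilde\phi}\ .
\end{equation}
As in \cite{LST}, we assume that the gauged isometries of $\Mh$ lie in this algebra, but we allow any gauge algebra. Then $\fh$ is either Abelian or the three-dimensional Heisenberg algebra. By Section~\ref{s:AdS}, all AdS vacua lie on the commuting branch.

For Minkowski vacua we use the vielbein of \cite{FS}, as given in Section 4.1 of \cite{LST}. The metric is $h=\mathsf u\bar{\mathsf u}+\mathsf v\bar{\mathsf v}+\mathsf E\bar{\mathsf E}+\mathsf e\bar{\mathsf e}$, and $\mathsf u,\mathsf v$ span a quaternionic line. The $+\iu$ eigenspace of $J^3$ is the common kernel of $\mathsf u,\bar{\mathsf v},\bar{\mathsf E},\mathsf e$. On the vectors \eqref{heis} one has
\[
\mathsf e=0\ ,\qquad \bar{\mathsf v}=-\mathsf v\ ,\qquad \omega^1=\iu(\bar{\mathsf u}-\mathsf u)\ ,\qquad \omega^2=\mathsf u+\bar{\mathsf u}\ ,\qquad \omega^3=\iu\mathsf v\ .
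\]
We evaluate these forms on $\kappa$, without yet assuming that this $SU(2)$ frame is the one selected by the vacuum.

Since $\kappa$ is an eigenvector of a compatible complex structure, its component in the quaternionic line is null, which means $\mathsf u\bar{\mathsf u}=\mathsf v^2$. In Minkowski space $P^x_Z$ is null and non-zero, which means $4\mathsf u\bar{\mathsf u}=\mathsf v^2$. Hence $\mathsf v=0$ and exactly one of $\mathsf u,\bar{\mathsf u}$ vanishes. The vacuum thus selects $\pm J^3$, and the two signs are related by conjugating $k_Z$. For the upper sign we recover the conditions $\mathsf v=\mathsf u=\bar{\mathsf E}=0$ of \cite{LST}.

Write $k_Z=D^Ak_A+s_A\tilde k^A+t\,k_{\tilde\phi}$ with complex coefficients. Then $\mathsf u$ and $\bar{\mathsf E}$ are the components of $s_A-\cG_{AB}D^B$ along $z^A$ and transverse to it, while $\mathsf v=0$ fixes $t$. The general solution is
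\begin{equation}\label{cmapsol}
k_Z=D^A\Big(k_A+\cG_{AB}\tilde k^B+(\tilde\xi_A-\cG_{AB}\xi^B)\,k_{\tilde\phi}\Big)\ ,
\end{equation}
with all coefficients evaluated at $q$.

The commutator $[k_{\bar Z},k_Z]$ is a fixed multiple of $(\bar D^A\Im\cG_{AB}D^B)\,k_{\tilde\phi}$. Hence $\Delta=-c\,\bar D^A\Im\cG_{AB}D^B$ with $c$ independent of $D^A$. For $D^A=z^A$ we have $\mathsf E(\kappa)=0$, so that $\Sigma=4|\bar{\mathsf u}(\kappa)|^2$ and $|\kappa|^2=\frac12|\bar{\mathsf u}(\kappa)|^2$. The sum rule then gives $\Delta=|\bar{\mathsf u}(\kappa)|^2>0$, and therefore $c>0$. The case $\Delta=0$ is realised in \cite{LST}, and the case $\Delta>0$ by \eqref{modelH}. We arrive at the following statement.

\medskip\noindent
\emph{For gaugings inside the Heisenberg algebra of a c-map space, the data realised in Minkowski space at a point $q$ are, up to conjugation, exactly \eqref{cmapsol} with $D^A\neq0$ and}
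\begin{equation}
\bar D^A\,\Im\cG_{AB}\,D^B\le0\ .
\end{equation}
In particular, $D^A=z^A$ gives a vacuum at every point of every c-map space, including the case $\nh=1$.

\subsection{A Single Hypermultiplet}

Our remaining examples use self-dual Einstein metrics of Bianchi type, see e.g.\ \cite{CGLP}. Let $N={\rm diag}(n_1,n_2,1)$ and $n_3=1$, and let $\theta^a$ be left-invariant forms with $\diff\theta^1=-n_1\theta^2\wedge\theta^3$ and cyclic permutations. We take
\begin{equation}\label{bianchi}
\begin{gathered}
2h=\diff s^2+\sum_xa_x^2\,(\theta^x)^2\ ,\qquad \omega^x=A_x(s)\,\theta^x\ ,\\
\dot A_1=a_1\ ,\qquad a_2a_3=A_2A_3-n_1A_1\qquad\text{and cyclic}\ .
\end{gathered}
\end{equation}
Any initial values $A_x$ for which the three products $a_xa_y$ are positive give a local solution with $a_x>0$. The curvature of $\omega^1$ is $a_1\diff s\wedge\theta^1+a_2a_3\,\theta^2\wedge\theta^3$, and similarly for the others. This is \eqref{curv} for an orthonormal triplet $K^x$. Its Bianchi identity shows that $\omega^x$ is the Levi-Civita connection on that triplet, so the metric is quaternionic-K\"ahler.

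The right-invariant vector fields are Killing. At the identity of the group they are dual to $\theta^a$, and $P^x_{T_a}=-A_a\delta^x_a$. The generator $Z=T_1/a_1-\iu T_2/a_2$ obeys $P^3_Z=0$ and $J^3\kappa=\iu\kappa$, and it has
\begin{equation}\label{bdata}
\mu=\frac{A_2}{a_2}-\frac{A_1}{a_1}\ ,\qquad m=-\frac{A_2}{a_2}-\frac{A_1}{a_1}\ ,\qquad \Delta=\frac{2A_3}{a_1a_2}\ ,\qquad \alpha=\frac{n_1}{a_2^2}+\frac{n_2}{a_1^2}\ .
\end{equation}

\subsubsection{Minkowski Vacua}

For $n_1=n_2=n$ we can set $A_1=A_2=A$ and $a_1=a_2=a$, which gives $\mu=0$ and $p=A_3$. The equations \eqref{bianchi} are solved by
\begin{equation}
a^2=C(A_3-n)^2+(A_3-n)\ ,\qquad A^2=a^2+A_3\ ,\qquad a_3=\frac{A\,(A_3-n)}{a}\ ,
\end{equation}
with a constant $C$. For $C=0$ the form $a^2\theta^1\wedge\theta^2-a_3\,\diff s\wedge\theta^3$ is closed. The metric is then K\"ahler as well as self-dual and Einstein, so it is the universal hypermultiplet $SU(2,1)/U(2)$. For $n=0$ and $A_3=1/\varrho>0$ we find
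\[
2h=\frac1{\varrho^2}\Big[\frac{\varrho+C}{2\varrho+C}\,\diff\varrho^2+\frac{2\varrho+C}{\varrho+C}\,(\theta^3)^2+(\varrho+C)\big((\theta^1)^2+(\theta^2)^2\big)\Big]\ ,
\]
which is its one-loop deformation \cite{AMTV}.

By Section~\ref{s:Mink}, every point of this last metric is an $\cN=1$ Minkowski vacuum of the Heisenberg model \eqref{modelH}. For $n=-1$, every point with $A_3\ge1$ is a vacuum of the model \eqref{modelS}. There the gauge algebra is $\slr$, so no two independent gauged isometries commute. The simplest example is
\begin{equation}\label{simplest}
\Mv\times\Mh=\Big[\frac{SU(1,1)}{U(1)}\Big]^2\times\frac{SU(2,1)}{U(2)}\ ,\qquad \fg=\slr\ ,\qquad A_3=1\ .
\end{equation}

As a check, we evaluate the potential \eqref{pot} at the identity of the group and at $\zeta=t=0$, without imposing the vacuum conditions. For the models \eqref{modelH} and \eqref{simplest} we find respectively
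\[
\begin{aligned}
{\cal V}&=8\e^{2K^{\rm v}}+\tfrac12A_3^2+4\e^{K^{\rm v}}(a^2-A^2)=\tfrac12\big(A_3-4\e^{K^{\rm v}}\big)^2\ ,\\
{\cal V}&=2\e^{K^{\rm v}}+2\e^{K^{\rm v}}A_3^2+4\e^{K^{\rm v}}(a^2-A^2)=2\e^{K^{\rm v}}\big(A_3-1\big)^2\ .
\end{aligned}
\]
Both have a double zero at the predicted point. The first term in each line is $g_{i\bar\jmath}k^i_{\bar Z}\overline{k^j_{\bar Z}}$, which is absent in an Abelian theory.

Although $\mathfrak{su}(2)$ is excluded, compact gauge groups can lie on the new branch. Take $n_1=n_2=1$ and $(A_1,A_2,A_3)=(4,2,4)$, so that $a_1=a_3=\sqrt{14}$ and $a_2=4/\sqrt{14}$. This solution keeps $A_1=A_3$. It therefore has a fourth Killing vector $k_{T_0}$, the left-invariant field dual to $\theta^2$, which commutes with the other three. Equation \eqref{equiv} gives $P^x_{T_0}=-\delta^x_2$. The generator
\begin{equation}
Z=2T_1-\iu T_2-6\iu T_0\ \in\ \mathfrak u(2)_{\mathbb C}
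\end{equation}
obeys $P^3_Z=\mu=0$ and $J^3\kappa=\iu\kappa$. It has $m=-16$, $Y=-4\iu T_3$, $\Delta=16$ and $[Y,Z]=4T_1-8\iu T_2$, so that \eqref{ineq} reads $336>324$.

We now repeat the construction of Section~\ref{s:AdS} for the $\mathfrak{su}(2)$ part, with $\rho_{T_0}=0$. We add one vector $e^0$, orthogonal to all $e^a$ and $f^a$, with $\sy{e^0}{V}=-6\iu$, and we add $\sy{e^0}{u}T_0$ to $\Theta u$. Since $P^3_{T_0}=0$, the relations \eqref{constr} and \eqref{star} still hold. The strict inequality makes $\cT$ a four-dimensional isotropic space of signature $(1,3)$. As $\dim H\le9$, it is Lagrangian, and Appendix~\ref{a:cone} applies. This gives an $\cN=1$ Minkowski vacuum with gauge group $U(2)$ which does not lie on the Coulomb branch.

\subsubsection{AdS Vacua}\label{s:triax}

We now take $n_1=n_2=-1$ and the initial values
\begin{equation}\label{triax}
(A_1,A_2,A_3)=(1,4,2)\ ,\qquad (a_1,a_2,a_3)=\big(2/\sqrt3,\ \sqrt3,\ 3\sqrt3\big)\ .
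\end{equation}
From \eqref{bdata} we find $|\mu/m|=5/11$, $\Delta=2$ and $\alpha=-13/12$. Hence $\tau=11/24$, and \eqref{criterion} is satisfied. In Appendix~\ref{a:iso} we show that the local Killing vectors of this metric are exactly those of $\slr$. This algebra has no two-dimensional Abelian subalgebra, and so we have proved the following.

\medskip\noindent
\emph{There is a gauged $\cN=2$ supergravity with $\nv=3$ and $\nh=1$ which has an $\cN=1$ AdS vacuum, although $\Mh$ does not have two linearly independent commuting Killing vectors, even locally.}
\medskip

The algebra $\mathfrak e(1,1)$ occurs as well. For $(n_1,n_2)=(0,-1)$ and $(A_1,A_2,A_3)=(2,1,1)$ one finds $|\mu/m|=1/5$, $\Delta=2$ and $\tau=5/6$.

\section{Conclusions}\label{s:concl}

We have analysed partial supersymmetry breaking without restricting to Abelian gaugings. Of the two standard requirements on the hypermultiplet sector, one survives and the other does not. A charged hypermultiplet is needed for every gauge algebra, but two commuting isometries are not. The sum rule \eqref{sum} shows how this happens. The splitting of the gravitino masses is shared between the hyperino variation and the gaugino term $\Delta=g_{i\bar\jmath}k^i_{\bar Z}\overline{k^j_{\bar Z}}$. The inequality \eqref{ineq} forbids the second from accounting for all of it.

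For three-dimensional algebras we found the exact conditions \eqref{criterion} and constructed the vector multiplet sector. In contrast to the commuting branch, $\Mv$ is no longer arbitrary, since it must carry an action of the gauge group. It can nevertheless be as simple as $SU(1,2)/U(2)$, and this one manifold works for every c-map space.

Several questions remain open. For algebras of dimension greater than three, and for non-unimodular algebras in AdS, we have general necessary conditions but no classification. Our example without any commuting Killing vectors is an AdS vacuum. In our Minkowski examples with gauge algebra $\slr$ the manifold still has commuting isometries, although no such pair is gauged. Finally, it would be interesting to know whether the Heisenberg gauging \eqref{modelH} has an origin in string theory, since the isometries of $\Mh$ that it uses are present in perturbative type II compactifications.

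\appendix

\section{The Special K\"ahler Cone}\label{a:cone}

Here we construct the cone used in Section~\ref{s:AdS}. Define
\[
{\cal C}=\{u\in H_{\mathbb C}:\ \sy{\rho_\xi u}{u}=0\ \text{ for all }\xi\}\ ,
\]
which is a cone invariant under all $\exp\rho_\xi$. For $u$ near $V$ the vectors $x(u)$, $\bar Z$ and $Y$ are a basis of $\fh_{\mathbb C}$, and the equation with $\xi=x(u)$ holds identically. (In the $U(2)$ example, read $\fh=\mathfrak{su}(2)$ and take the $\mathfrak{su}(2)$ part of $\bar Z$.) Thus $\cal C$ is cut out by the two equations with $\xi=\bar Z$ and $\xi=Y$. Their differentials at $V$ are independent, because $V$, $y$ and $\rho_YV$ are. So $\cal C$ is smooth near $V$.

On $\cal C$ consider the symplectic complement of ${\rm span}\{u,\rho_{\bar Z}u,\rho_Yu\}$. Near $V$ this is a holomorphic distribution of constant rank. It is tangent to $\cal C$ and contains $w$ at $V$. If $\nv=3$, we integrate a local section of it to obtain a holomorphic curve $u(s)\subset{\cal C}$ with
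\[
u(0)=V\ ,\qquad u'(0)=w\ ,\qquad \sy{u}{u'}=0\ .
\]
If $\nv=2$, we simply take $u(s)=V$. In both cases we set
\begin{equation}
{\cal L}=\big\{\,c\,\exp(\rho_\xi)\,u(s)\ :\ c\in\mathbb C^*,\ \ \xi\in{\rm span}_{\mathbb C}\{\bar Z,Y\},\ \ \xi\text{ and }s\text{ small}\,\big\}\ .
\end{equation}
Near $V$ this is a cone of dimension $\nv+1$ inside $\cal C$, with $T_V{\cal L}=\cT$.

Each tangent space of $\cal L$ is contained in the image under $\exp\rho_\xi$ of the span of $u$, $u'$ and all $\rho_\eta u$. This span is isotropic. We have $\sy{u}{u'}=0$ by construction, and $\sy{\rho_\eta u}{u}=\sy{\rho_\eta u}{u'}=0$ because the curve lies in $\cal C$. Finally, $2\sy{\rho_\eta u}{\rho_{\eta'}u}=\sy{\rho_{[\eta,\eta']}u}{u}=0$. Hence $\cal L$ is Lagrangian.

At any point $v\in\cal L$ the vector $\rho_\eta v$ is symplectically orthogonal to $T_v{\cal C}$, and so to $T_v{\cal L}$. It is therefore tangent to $\cal L$, which proves gauge invariance. The signature condition holds at $V$ and is open, so $\cal L$ defines a special K\"ahler manifold near $V$.

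\section{Isometries of the Triaxial Metric}\label{a:iso}

We determine the Killing vectors of the metric with initial values \eqref{triax}. Consider the two-forms $a_2a_3\,\theta^2\wedge\theta^3-a_1\diff s\wedge\theta^1$ and their cyclic permutations, which have the opposite duality to $K^x$. Their Levi-Civita connection is $B_x\theta^x$. Comparing the conditions that the two triplets are covariantly closed gives
\begin{equation}
(A_1+B_1)\,a_2a_3=n_2a_2^2+n_3a_3^2-n_1a_1^2\qquad\text{and cyclic}\ .
\end{equation}
As the metric is Einstein, the curvature of this connection is diagonal in these two-forms. Its eigenvalues $c_x$, and their derivatives as given by the Bianchi identity, are
\begin{equation}
c_1=\frac{B_2B_3-n_1B_1}{a_2a_3}\ ,\qquad \dot c_1=(c_1-c_3)\frac{B_2}{a_2}+(c_1-c_2)\frac{B_3}{a_3}\qquad\text{and cyclic}\ .
\end{equation}
For \eqref{triax} we obtain
\begin{equation}
B_x=\Big(\frac{49}{27},\ \frac79,\ -\frac{53}{3}\Big)\ ,\qquad c_x=\frac1{243}\,\big(-322,\ -1267,\ 2318\big)\ .
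\end{equation}
The $c_x$ add up to $3$, as the tracelessness of the Weyl tensor requires. They are distinct, and both terms in $\dot c_1$ are negative.

Any local Killing vector preserves $c_1$, so it is tangent to the surfaces of constant $s$. After subtracting an element of $\slr$ we may assume that it vanishes at $q$. Its derivative at $q$ is an element of $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$ which preserves the curvature and the non-zero gradient of $c_1$. One of the two components vanishes because the $c_x$ are distinct. The other is a multiple of a complex structure and annihilates a non-zero vector, so it vanishes too. A Killing vector which vanishes at a point together with its derivative is zero. Hence the local isometry algebra is $\slr$.

\end{document}
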